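\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{\bm{p}}
\newcommand{\xb}{\bm{x}}

\title{Solving Arctic Auctions with Convex Costs via Asking Prices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Arctic product-mix auction in which the auctioneer has separable, stepwise increasing marginal costs. Garg, Lock and Vazirani used balanced flows to show that an exact competitive equilibrium can be found in polynomial time. Baldwin, Klemperer and Lock later reduced the problem to the auction without costs, which then needs an algorithm of its own.

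We give a short proof that relies on no earlier result about markets. One min--max formula describes the seller completely: it gives the price of a good as a continuous nondecreasing function of the money spent on it. With this formula, the elementary step of Orlin's scaling algorithm applies directly, and breakpoints, unspent budgets and ties need no special treatment. The same argument shows that a rational equilibrium always exists. The algorithm is combinatorial, improves the bound of Garg, Lock and Vazirani, and computes just one max flow.
\end{abstract}

\section{Introduction}

In Klemperer's Arctic auction, bidders with fixed budgets choose among several substitute assets. The design was prepared for unblocking offshore accounts in Iceland and has since been suggested for restructuring sovereign debt; \citet{GLV} describe both applications. In each of them, the quantity on offer depends on the price. This is modeled by giving the auctioneer a stepwise increasing marginal cost curve for every good.

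The main theorem of \citet[Theorem~2]{GLV} is that an exact competitive equilibrium of this model can be computed in polynomial time. For $m$ buyers, $n$ goods, $K$ cost segments and $L$-bit data, and with $h=m+n$, their algorithm uses
\begin{equation}\label{eq:old}
O\bigl((m+K)\,mn\,(n+\log h)\,h^5\,(L+\log h)\bigr)
\end{equation}
max flow computations. They also show that the equilibrium can be taken to be rational, with polynomial bit size. This paper proves both results, under the same hypotheses, with a different and much simpler algorithm. It uses $O(h^2L(mn^2+K))$ arithmetic operations and one max flow computation (Theorem~\ref{thm:main}).

Seller costs look difficult because supply, viewed as a function of price, jumps at every marginal cost. We avoid the jumps by viewing price as a function of \emph{revenue}. If good $j$ has breakpoints $b_{jk}$ and marginal costs $d_{jk}$, the seller is content to collect revenue $z$ at the price
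\[
P_j(z)=\min_k\,\max\{d_{jk},\,z/b_{jk}\}.
\]
This function is continuous and nondecreasing. Money that buyers keep is one more good, with a constant price function.

The proof then has three steps. First, we let buyers spend money in units of $\Delta$ along augmenting paths, and show that $h$ augmentations suffice each time $\Delta$ is halved. Second, this bound makes the process converge geometrically, and its limit is an equilibrium. Third, the limit prices have small denominators, so we can stop early and round.

\subsection{Related Work}

\citet{GLV} extend the balanced-flow algorithm of \citet{DPSV}. Their analysis handles six kinds of event, a min-cut invariant that mixes two notions of supply, and a quadratic potential.

The simplest earlier route that we know of is due to \citet{BKL}. They split each good into one variety per cost segment, add buyback bids for the varieties, and prove that an equilibrium of this costless auction maps back to the original one. The costless auction is then solved by the algorithm of \citet{GTV}, or by a further reduction to a Fisher or exchange market. Even in its weakly polynomial form, the algorithm of \citet{GTV} uses refund variables, a separate event and augmentation for indifferent buyers, a symbolic perturbation, and a reconstruction of the equilibrium from its support. Our proof needs neither the reduction nor these devices. The route of \citet{BKL} does give a strongly polynomial bound, which we do not claim.

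The algorithmic tools below are not new. The rules for raising prices, augmenting and halving $\Delta$ are those of \citet{Orlin10} for linear Fisher markets, on which \citet{GTV} also build. They can be read as the convex-cost scaling method of \citet{Minoux}, in the form given by \citet{Vegh}, applied to a version of the program of \citet{Shmyrev} in which good $j$ has marginal cost $\log P_j$. Analyzing a scaling algorithm through its limit follows \citet{Orlin93} and \citet{Vegh}. Rounding to an exact equilibrium by Diophantine approximation appears in \citet{Jain}, and treating cash as a good is standard and is used by \citet{BKL}. Our contribution is to describe the seller by $P_j$, and to observe that a bare version of these tools then proves the whole theorem.

\subsection{Notation}

There are $m\ge1$ buyers and $n\ge1$ goods, and $h=m+n$. Every input number is a rational whose numerator and denominator are less than $2^L$. We put $Q=2^{4hL}$.

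\section{The Arctic Auction with Costs}

Let $B$ be the set of buyers, one for each bid, and let $G$ be the set of goods. Buyer $i$ has a budget $m_i>0$ and values $u_{ij}\ge0$. At prices $\pb\in\R^G_{>0}$, she \emph{demands} the bundles $\xb_i\ge0$ that maximize her utility $m_i+\sum_j(u_{ij}-p_j)x_{ij}$ subject to $\sum_jp_jx_{ij}\le m_i$.

Good $j$ has breakpoints $0=b_{j0}<b_{j1}<\dots<b_{jK_j}$ and marginal costs $0<d_{j1}<\dots<d_{jK_j}$.%
\footnote{Positivity of $d_{j1}$ is also the standing assumption of \citet{GLV}, and it is easily removed. Suppose $d_{j1}=0$. If nobody values $j$, delete it. Otherwise replace $d_{j1}$ by $\varepsilon=2^{-4L}/n$, which turns $L$ into $O(L+\log n)$. At a price $p_j\le\varepsilon$, a buyer who values $j$ would demand a bundle worth more than $n2^{2L}$ to her, and the entire supply is worth less. So every equilibrium of the modified instance has $p_j>\varepsilon$, where the replacement does not affect the seller's optimal quantities.}
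The cost $c_j(y)$ of supplying $y$ units is continuous on $[0,b_{jK_j}]$, with $c_j(0)=0$ and slope $d_{jk}$ on the segment $[b_{j,k-1},b_{jk}]$. It is infinite for $y>b_{jK_j}$. Let $K=\sum_{j\in G}K_j$.

\begin{definition}
Prices $\pb$ and bundles $\xb=(\xb_i)_{i\in B}$ form a \emph{competitive equilibrium} if each buyer $i$ demands $\xb_i$ and, for each good $j$, the quantity $\sum_ix_{ij}$ maximizes the profit $p_jy-c_j(y)$ over $y\ge0$.
\end{definition}

At a price $p\ge d_{j1}$, the seller maximizes profit by selling every segment whose marginal cost is below $p$ and no segment whose marginal cost is above $p$. With $\max\emptyset=0$, his optimal quantities therefore form the interval
\[
S_j(p)=\bigl[\max\{b_{jk}\mid d_{jk}<p\},\ \max\{b_{jk}\mid d_{jk}\le p\}\bigr].
\]

\begin{definition}
The \emph{asking price} of good $j$ at revenue $z\in\R$ is
\begin{equation}\label{eq:P}
P_j(z)=\min_{1\le k\le K_j}\max\{d_{jk},\,z/b_{jk}\}.
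\end{equation}
\end{definition}

It is immediate that $P_j$ is nondecreasing and $2^L$-Lipschitz, and that $P_j(z)=d_{j1}$ for $z\le0$.

\begin{lemma}\label{lem:seller}
For $z\ge0$ and $p\ge d_{j1}$, we have $P_j(z)=p$ if and only if $z/p\in S_j(p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:P}, $P_j(z)\ge p$ says that $z/p\ge b_{jk}$ for every $k$ with $d_{jk}<p$. Likewise, $P_j(z)\le p$ says that $z/p\le b_{jk}$ for some $k$ with $d_{jk}\le p$.
\end{proof}

We add \emph{cash} as good $0$, with $u_{i0}=1$ for all $i$, with $p_0=d_{01}=1$, and with $P_0\equiv1$. Let $G_0=G\cup\{0\}$. From now on, goods include cash. Buyer $i$'s \emph{maximum bang per buck} is $\alpha_i=\max_{j\in G_0}u_{ij}/p_j\ge1$, and the goods attaining it are her \emph{mbpb goods}.

A \emph{state} $(\pb,f)$ consists of positive prices and an amount of money $f_{ij}\ge0$ spent by each $i\in B$ on each $j\in G_0$. It determines the \emph{revenues} $z_j=\sum_if_{ij}$ and the \emph{surpluses} $\gamma_i=m_i-\sum_{j\in G_0}f_{ij}$. The state is \emph{clearing} if
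\begin{itemize}
\item[(E1)] $f_{ij}>0$ only if $j$ is an mbpb good of $i$;
\item[(E2)] $\gamma_i=0$ for every $i\in B$;
\item[(E3)] $p_j=P_j(z_j)$ for every $j\in G_0$.
\end{itemize}

\begin{lemma}\label{lem:clearing}
If $(\pb,f)$ is clearing, then the prices $p_j$ and quantities $x_{ij}=f_{ij}/p_j$, for $j\in G$, form a competitive equilibrium.
\end{lemma}
\begin{proof}
Choosing an affordable bundle amounts to dividing $m_i$ among the goods in $G_0$, where each unit of money spent on $j$ yields utility $u_{ij}/p_j$. So (E1) and (E2) imply that buyer $i$ demands $\xb_i$. By (E3) and Lemma~\ref{lem:seller}, the quantity $z_j/p_j$ sold of each $j\in G$ maximizes profit.
\end{proof}

\subsection{Rationality of Clearing Prices}

\begin{lemma}\label{lem:rational}
In a clearing state, every price is rational with denominator at most $Q$.
\end{lemma}
\begin{proof}
Join $i$ and $j$ when $f_{ij}>0$, and consider a connected component, with buyers $I$ and goods $J$. Take a spanning tree $T$ of it, which has at most $h$ edges, and a good $r\in J$. By (E1), the value $u_e$ of each edge is positive, and $p_g/p_j=u_{ig}/u_{ij}$ whenever $i$ is adjacent to both $j$ and $g$. So each ratio $p_j/p_r$ with $j\in J$ has the form $\prod_{e\in T}u_e^{\sigma_e}$ with $\sigma_e\in\{-1,0,1\}$. Multiplying it by the numerators and denominators of all $u_e$, $e\in T$, gives a positive integer $w_j\le2^{2hL}$. Thus $p_j=\lambda w_j$ for all $j\in J$ and a common $\lambda$. It suffices to show that $\lambda$ is rational with denominator at most $Q$.

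If $p_j=d_{jk}$ for some $j\in J$ and some $k$, then $\lambda=d_{jk}/w_j$ and we are done. Otherwise $0\notin J$, and (E3) and \eqref{eq:P} give each $j\in J$ an index $k_j$ with $z_j=p_jb_{jk_j}$. Since $\sum_{j\in J}z_j=\sum_{i\in I}m_i$ by (E2),
\[
\lambda=\frac{\sum_{i\in I}m_i}{\sum_{j\in J}w_jb_{jk_j}}.
\]
Multiply both sums by the denominators of these at most $h$ budgets and breakpoints. Both become integers, and the lower one is at most $n2^{3hL}\le Q$.
\end{proof}

\section{Solving Arctic Auctions with Asking Prices}

\subsection{Preliminaries}

We use two textbook facts, both only in the final processing.

\begin{fact}[{\citealp[Chapter~6]{Schrijver}}]\label{fact:cf}
For a rational $x$ and an integer $Q\ge2$, at most one rational with denominator at most $Q$ lies at distance less than $1/(2Q^2)$ from $x$. If there is one, the continued fraction expansion of $x$ finds it in $O(\log Q)$ steps.
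\end{fact}

\begin{fact}[{\citealp[Section~6.7]{AMO}}]\label{fact:flow}
If a network with integer lower bounds and integer or infinite upper bounds has a feasible real flow, then one max flow computation finds a feasible integer flow.
\end{fact}

The algorithm maintains the following relaxation of (E1)--(E3).

\begin{definition}
A state is \emph{$\Delta$-feasible} if
\begin{itemize}
\item[(F1)] $f_{ij}>0$ only if $j$ is an mbpb good of $i$;
\item[(F2)] every $f_{ij}$ is an integer multiple of $\Delta$, and every $\gamma_i$ is nonnegative;
\item[(F3)] $P_j(z_j-\Delta)\le p_j\le P_j(z_j)$ for every $j\in G_0$.
\end{itemize}
Good $j$ is \emph{open} if $p_j=P_j(z_j)$. In particular, cash is always open.
\end{definition}

Paths and reachability refer to the \emph{residual graph} on $B\cup G_0$. It has an arc $i\to j$ when $j$ is an mbpb good of $i$, and an arc $j\to i$ when $f_{ij}>0$.

\subsection{An Overview of the Algorithm}

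An open good can accept another $\Delta$ of money without violating (F3). Algorithm~\ref{alg} therefore routes the surplus of a buyer $i$ to open goods, using two operations.

\paragraph{Augment.}
Suppose an open good is reachable from $i$, and take a simple path to it. Add $\Delta$ to $f_{aj}$ for each buyer-to-good arc $a\to j$ of the path. Subtract $\Delta$ from $f_{aj}$ for each good-to-buyer arc $j\to a$.

\paragraph{Raise.}
Suppose no open good is reachable from $i$. Let $I$ and $J$ be the buyers and goods reachable from $i$, with $i\in I$. Multiply the prices of the goods in $J$ by
\[
\theta=\min\left(\Bigl\{\frac{P_j(z_j)}{p_j}\Bigm| j\in J\Bigr\}\cup
\Bigl\{\frac{\alpha_ap_g}{u_{ag}}\Bigm| a\in I,\ g\in G_0\setminus J,\ u_{ag}>0\Bigr\}\right).
\]
That is, these prices rise until a good in $J$ opens or a buyer in $I$ gains an mbpb good.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
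\State Set $f=0$, $\Delta=2^L$, and $p_j=d_{j1}$ for all $j\in G_0$.
\For{$11hL$ phases}
  \State Halve $\Delta$.
  \State For each good $j$ with $p_j<P_j(z_j-\Delta)$, subtract $\Delta$ from one positive entry $f_{ij}$.\label{line:withdraw}
  \While{some buyer $i$ has $\gamma_i\ge\Delta$}
    \State \textbf{Raise} as long as no open good is reachable from $i$.\label{line:raise}
    \State \textbf{Augment} from $i$ to an open good.\label{line:augment}
  \EndWhile
\EndFor
\State Round each $p_j$ to a rational with denominator at most $Q$, using Fact~\ref{fact:cf}.\label{line:round}
\State Find a new $f$ for which $(\pb,f)$ is clearing, using Fact~\ref{fact:flow}.\label{line:flow}
\State \Return $p_j$ and $x_{ij}=f_{ij}/p_j$ for all $i\in B$ and $j\in G$.
\end{algorithmic}
\caption{Scaling with asking prices.}
\label{alg}
\end{algorithm}

\subsection{Properties of the Algorithm}

The first lemma concerns one augmentation, and the second a whole phase.

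\begin{lemma}\label{lem:step}
Suppose the state is $\Delta$-feasible and $\gamma_i\ge\Delta$. Then line~\ref{line:raise} makes at most $n$ raises, during which the set reachable from $i$ only grows. Lines~\ref{line:raise} and~\ref{line:augment} preserve $\Delta$-feasibility, lower $\gamma_i$ by $\Delta$, and change no other surplus.
\end{lemma}
\begin{proof}
Consider a raise. No good in $J$ is open, and all mbpb goods of the buyers in $I$ lie in $J$, so $\theta>1$. The choice of $\theta$ keeps these goods mbpb for the same buyers, and it preserves (F3). A buyer outside $I$ spends only on goods outside $J$. Their prices are unchanged and no price falls, so they remain mbpb for her. Hence the state stays $\Delta$-feasible, and all arcs within $I\cup J$ survive. Moreover, either a good in $J$ opens or a new good becomes reachable. Since $\emptyset\ne J\subseteq G$ at every raise, there are at most $n$ raises.

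The augmentation adds money only on mbpb goods, and subtracts $\Delta$ only from positive multiples of $\Delta$. The changes cancel at each interior vertex of the path. So the only surplus that changes is $\gamma_i$, which falls by $\Delta$, and (F1) and (F2) are preserved. The only revenue that changes is that of the final good $j$, which becomes $z_j'=z_j+\Delta$. As $j$ was open, $P_j(z_j'-\Delta)=p_j\le P_j(z_j')$, which is (F3).
\end{proof}

\begin{lemma}\label{lem:phase}
Each phase makes at most $h$ augmentations and ends in a $\Delta$-feasible state in which every surplus is less than $\Delta$.
\end{lemma}
\begin{proof}
The initial state is $2^L$-feasible, with surpluses less than $2^L$. So we may assume inductively that, just after the halving, the state is $2\Delta$-feasible with surpluses less than $2\Delta$. The only requirement of $\Delta$-feasibility that can fail is the lower bound in (F3), for goods $j\in G$. If it fails for $j$, then $P_j(z_j-\Delta)>p_j\ge P_j(0)$, so $z_j>0$ and line~\ref{line:withdraw} finds a positive entry. The new revenue $z_j'=z_j-\Delta$ satisfies
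\[
P_j(z_j'-\Delta)=P_j(z_j-2\Delta)\le p_j<P_j(z_j').
\]
Thus line~\ref{line:withdraw} makes the state $\Delta$-feasible. The sum $\sum_i\lfloor\gamma_i/\Delta\rfloor$ is at most $m$ before that line and at most $m+n$ after it. By Lemma~\ref{lem:step}, each pass through the while loop lowers this sum by one and preserves $\Delta$-feasibility. The phase ends when the sum is zero.
\end{proof}

\section{Correctness of the Algorithm}

To identify the prices produced by the rounding, imagine that the phases continue forever.

\begin{lemma}\label{lem:limit}
The states at the ends of the phases converge to a clearing state $(\pb^*,f^*)$. At the end of the phase with parameter $\Delta$, we have $|p_j-p_j^*|\le2^L(h+2)\Delta$ for every good $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:phase}, a phase with parameter $\Delta'$ changes each $f_{ij}$ and each $z_j$ by at most $(h+1)\Delta'$. The parameters that follow $\Delta$ sum to $\Delta$. So $f$ converges to some $f^*$, whose revenues satisfy $|z_j-z_j^*|\le(h+1)\Delta$. Put $p_j^*=P_j(z_j^*)>0$, so that (E3) holds. Since $P_j$ is $2^L$-Lipschitz, (F3) gives the stated bound, and in particular $\pb\to\pb^*$. The surpluses tend to zero, which gives (E2). Finally, if $f_{ij}^*>0$, then $f_{ij}>0$ after every sufficiently late phase, and so $u_{ij}/p_j\ge u_{ig}/p_g$ for all $g\in G_0$. Passing to the limit gives (E1).
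\end{proof}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg} returns a competitive equilibrium whose prices and quantities are rationals of polynomial bit size. Line~\ref{line:flow} needs one max flow computation.
\end{proposition}
\begin{proof}
The last phase has $\Delta=2^{L-11hL}$. Since $h\ge2$, we have $2L\le hL$ and $h+2\le2^{hL}$, so Lemma~\ref{lem:limit} gives
\[
|p_j-p_j^*|\le2^{-9hL}<\frac1{2Q^2}.
\]
By Lemma~\ref{lem:rational}, $p_j^*$ is rational with denominator at most $Q$. Hence line~\ref{line:round} yields exactly $\pb^*$.

At these prices, Lemma~\ref{lem:seller} turns (E1)--(E3) into a flow problem. A source sends exactly $m_i$ to each buyer $i$, who passes it on to her mbpb goods. Each good $j\in G$ sends an amount in the interval $p_j^*\cdot S_j(p_j^*)$ to a sink, and cash sends any amount. The flow $f^*$ is feasible. The bounds are rationals of polynomial bit size, so after clearing denominators Fact~\ref{fact:flow} yields a feasible rational flow of polynomial bit size. By Lemma~\ref{lem:clearing}, the output is a competitive equilibrium.
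\end{proof}

\section{The Running Time}

\begin{theorem}\label{thm:main}
Every Arctic auction with rational data and stepwise increasing marginal costs has a rational competitive equilibrium of polynomial bit size. Algorithm~\ref{alg} finds one in $11(m+n)L$ phases. It uses one max flow computation and
\[
O\bigl((m+n)^2L\,(mn^2+K)\bigr)
\]
further arithmetic operations on rationals of $O((m+n)L)$ bits.
\end{theorem}

Since $mn^2+K\le(m+K)mn^2$, this count of arithmetic operations is smaller than the count \eqref{eq:old} of max flow computations by a factor of at least $h^3$.

\begin{proof}
Correctness is Proposition~\ref{prop:correct}. By Lemmas~\ref{lem:step} and~\ref{lem:phase}, there are at most $11h^2L$ augmentations, each preceded by at most $n$ raises. Evaluating all asking prices takes $O(K)$ operations, and this is needed only twice per phase and once per augmentation. Given these values, a raise or an augmentation takes $O(mn)$ operations, including building and searching the residual graph. Rounding takes $O(nhL)$ operations, and setting up the final network takes $O(mn+K)$. The total is as claimed.

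It remains to bound the sizes of the numbers. During the phases, each $f_{ij}$ is a multiple of $2^{L-11hL}$ and is less than $2^L$. So all spending, surpluses, revenues and asking prices have $O(hL)$ bits.

For the prices, note that every residual arc joins a buyer and one of her mbpb goods. Hence the price ratio of any two goods reachable from $i$ is a product of at most $h$ values $u_{aj}$ and their inverses, and has $O(hL)$ bits. When we augment, all goods raised since the previous augmentation are reachable from $i$, and so is an open good, whose price is an asking price. Thus, at every augmentation, each price is either its initial value or a past or present asking price times one such ratio. After a raise that is followed by another raise, some good has just become reachable and still has the price it had when line~\ref{line:raise} began. Each raised price is this price times one such ratio. So all prices, and hence all factors $\theta$, have $O(hL)$ bits.
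\end{proof}

\section{Discussion}

The analysis of the phases never looks at an individual cost segment. It uses only that each $P_j$ is positive, nondecreasing and Lipschitz, which is why the number of augmentations does not depend on $K$. The stepwise form of the costs matters only for evaluating $P_j$ and for recovering an exact equilibrium at the end.

Like the bound of \citet{GLV}, ours depends on $L$. It would be interesting to know whether asking prices also lead to a short proof of the strongly polynomial bound of \citet{BKL}.

\end{document}
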